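# Coarsening exponents and the extinction of rogue waves in a quenched spinor Bose condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional spin-1 Bose gas quenched into its easy-plane phase coarsens, while rogue waves and real-time instantons become rare. The exponents of this evolution have so far been fitted to simulations. We derive the late-time laws from the Hamiltonian by means of kinetic theory. Fast spin waves are accelerated by the slow ones and cool them. At constant density the acceleration is due to a non-Abelian Berry force, and the correlation length grows as $\ell_V\sim t^{1/5}$. At finite compressibility the ultimate law is $t^{1/6}$. We obtain both transport coefficients in closed form, prove that the resulting transport equation admits no other cooling exponent, and construct a scaling solution. The instanton rate and the weight of the rogue-wave tail both fall exponentially in $\ell_V$, with an energy barrier that we determine exactly at constant density for the quench studied previously. The relation $\delta=4\beta/3$ between temporal and spatial exponents can then hold only over a finite window.

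---

*Introduction.* An isolated gas taken far from equilibrium often forgets its initial state long before it equilibrates. Its correlations then evolve by rescaling, which is read as the approach to a non-thermal fixed point [1]. A theory of such a fixed point should produce the scaling exponents from the microscopic model.

For the ferromagnetic spin-1 gas in one dimension this has, to our knowledge, not been achieved. Schmied *et al.* [2] simulated a quench into the easy-plane phase. They found that the spin structure factor scales as $t^\alpha f(t^\beta k)$ in the infrared, and with different exponents $\alpha',\beta'$ in the ultraviolet. Siovitz *et al.* [3] added the statistics of rare events. The correlation length $\ell_V$ of the spin potential grows with exponent $0.252(3)$, while rogue waves and space-time vortices (real-time instantons) thin out with an exponent $\delta\simeq1/3$. A caustics argument gives $\delta=4\beta/3$, but $\beta$ enters it as a fitted number. A later reduction to a double sine-Gordon model [4] gives $\beta=0.28(3)$, again numerically. Analytical results are limited to power counting for the sine-Gordon model [5].

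We combine two ideas from other settings. First, a classical field cools as its energy moves to high wave numbers behind a front. This was observed in $\phi^4$ theory [6] and in the two-dimensional nonlinear Schrödinger equation [7], and energy transport also drives the late coarsening of two-dimensional spinor gases [8]. Second, a fast particle in a fluctuating medium gains energy at a rate that depends on whether the force is a gradient [9].

*Main result.* We identify the forces that drive the front in the spin-1 gas and compute their strength. At late times,

$$
\ell_V\propto t^{\beta},\qquad \alpha=\beta=-\beta'=-\frac{\alpha'}{3}=\begin{cases}1/5,&\text{constant density},\\ 1/6,&\text{finite compressibility}.\end{cases}\tag{1}
$$

No fitted quantity enters the exponents or the prefactors. The instanton rate per unit length, $\Gamma$, and the weight $R$ of the rogue-wave tail obey

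$$
\ln\Gamma\simeq\ln R\simeq-B/T=-\kappa\,\ell_V ,\tag{2}
$$

where $T(t)$ is the temperature behind the front and $B$ is an energy barrier. Equation (2) takes the place of $\delta=4\beta/3$ at late times.

The passage from the field equation to Eqs. (1) and (2) is a kinetic-theory derivation. It rests on two assumptions, stated below and checked by power counting, and is not a mathematical proof. Theorems 1–3, which concern the transport equation and the barrier, are proved in the Appendix.

*The one-dimensional spin-1 Bose gas* is treated as a classical field, as in Refs. [2,3]. We measure length in spin healing lengths $\xi_{\rm s}$ and time in units of $1/(n|c_1|)$, and normalize the mean density to one. With $c=c_0/|c_1|>1$ the ratio of the density and spin couplings, and in Cartesian spinor components,

$$
H=\int dx\Big[|\partial_x\Psi|^2+\frac{c-1}{2}n^2+q\big(n-|\Psi_z|^2\big)+\frac12|\Psi^T\Psi|^2\Big].\tag{3}
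$$

Here $n=\Psi^\dagger\Psi$, $q$ is the quadratic Zeeman shift, and $\Psi_z$ is the $m_{\rm F}=0$ component. The spin density is $\mathbf F=\Psi^\dagger\mathbf f\,\Psi=-i\Psi^*\times\Psi$. For a unit spinor $\zeta$, the potential energy above the ground state is

$$
W(\zeta)=q\big(1-|\zeta_z|^2\big)+\tfrac12|\zeta^T\zeta|^2-\tfrac q2+\tfrac{q^2}{8}.\tag{4}
$$

For $0<q<2$ it vanishes at $\zeta_{\rm g}=(is,0,\sqrt{1-s^2})$, where $s^2=(2-q)/4$, and at the rotations of $\zeta_{\rm g}$ about the $z$ axis. The rotation angle is, up to a constant, the Larmor phase $\varphi_{\rm L}=\arg F_\perp$ of $F_\perp=F_x+iF_y$. A quench from the polar state $(0,0,1)$ deposits the energy density $E=(2-q)^2/8$.

*Dynamics after a quench.* Let $K(t)\gg1$ be the wave number up to which this energy has spread. We make the usual assumptions of kinetic theory.

**(A1)** The modes with $k\ll K$ are in a Gibbs state with a slowly varying temperature $T(t)\ll1$.

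**(A2)** The fast modes, $k\gg1$, have random phases, and their coupling to the slow modes can be treated in the Markov approximation.

The Larmor phase has the energy $s^2\int(\partial_x\varphi_{\rm L})^2dx$. By (A1), it is a Brownian motion in $x$ with variance $T/2s^2$ per unit length. The spin potential $V\propto\mathbf F\cdot\mathbf f$ therefore has exponential correlations, as seen in Ref. [3], with

$$
\ell_V=(2-q)/T .\tag{5}
$$

It remains to find $T(t)$. A fast wave of energy $\varepsilon\simeq k^2$ exchanges small amounts of energy with the slow modes. Its occupation number $N(k,t)$ obeys (App. A2)

$$
\partial_tN=\partial_k\Big[\frac{D}{4k^2}\Big(\partial_kN+\frac{2k}{T}N^2\Big)\Big],\tag{6}
$$

a classical equation of Kompaneets type [10]. All microscopic information is in the energy diffusion constant $D$.

At constant density, which means $c\to\infty$ before $t\to\infty$, there are $n_b=2$ branches of fast waves. This is the idealization suited to $^{87}$Rb. A fast wave must stay orthogonal to the local spinor, and so feels a matrix-valued Berry force. Because there are two branches, this force is not a gradient. We find (App. A3)

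$$
D=\frac{A_3}{8}\,kT^2,\qquad A_3=\sum_{\lambda\in\{2-q^2/2,\;2\}}\ \sum_{\lambda'\in\{0,\;q\}}\frac{(\lambda-\lambda')^2}{\sqrt\lambda+\sqrt{\lambda'}} .\tag{7}
$$

For the quench of Refs. [2,3], $q=0.9$, one has $A_3=5.57$.

At finite $c$, the front eventually reaches $K\gg c$. There are then $n_b=3$ branches, which move in a Hartree–Fock potential. For $c\ne3$, a sum rule gives (App. A4)

$$
D=\frac{A_5}{48}\frac Tk,\qquad A_5=(c+1)^2(2-q)(8+5q)+(c-3)^2q(2+3q).\tag{8}
$$

Two conditions close the problem. Quasiparticle number is not conserved at $k\sim1$, so the chemical potential vanishes there. The modes with $k\sim1$ hold an energy of order $T$ only, so the fast modes carry all of $E$. We set $\nu=3$ and $d\sigma=A_3T\,dt/32$ in the first case, and $\nu=5$ and $d\sigma=A_5\,dt/192$ in the second. With $\theta=k^2N$, both cases become

$$
\partial_\sigma N=\partial_k\big[k^{2-\nu}(T\partial_kN+2kN^2)\big],\qquad \theta(0,\sigma)=T(\sigma),\qquad\int_0^\infty\theta\,dk=e\equiv\frac{\pi E}{n_b}.\tag{9}
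$$

*Coarsening.* The estimates $K^4\sim Dt$ and $TK\sim E$ suggest $K\sim t^{1/5}$ and $K\sim t^{1/6}$ in the two cases. The following theorem establishes these exponents without a scaling ansatz.

Call a solution of Eq. (9) *regular* if it is classical and positive for all $\sigma\ge0$, $\theta$ is continuous up to $k=0$ with $k\partial_k\theta\to0$ there, and $\theta$ and $\partial_k\theta$ decay faster than any power of $k$. The limits are to hold locally uniformly in $\sigma$.

**Theorem 1.** *There are constants $C_\pm>0$, depending only on $\nu$, such that every regular solution satisfies*

$$
\min_{[0,\sigma]}T\le C_+\Big(\frac{e^{\nu}}{\sigma}\Big)^{\frac1{\nu+1}},\qquad \int_0^\sigma T\,d\sigma'\ge C_-(e\sigma)^{\frac{\nu}{\nu+1}}-C_0 ,\tag{10}
$$

*where $C_0$ depends on the initial spectrum. If $T$ is non-increasing, or lies between two multiples of any power of $\sigma$, then at late times it lies between two positive multiples of $\sigma^{-1/(\nu+1)}$. In physical time this is $t^{-1/5}$ for $\nu=3$ and $t^{-1/6}$ for $\nu=5$.*

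**Theorem 2.** *Equation (9) has a scaling solution $\theta=T\,g(k/K)$, regular for $\sigma>0$, with $T=e/(JK)$, $K^{\nu-1}dK/d\sigma=T$ and $J=\int_0^\infty g\,dz$. The profile solves*

$$
\Big(z^{-\nu-1}\big[zg'+2g(g-1)\big]\Big)'+z^{-2}(zg)'=0,\qquad g(0)=1,\tag{11}
$$

*and obeys $(1-z^\nu/3)_+\le g\le C\exp(-z^\nu/2\nu)$. Moreover, $1.08<J<2.03$ for $\nu=3$ and $1.03<J<1.73$ for $\nu=5$.*

In physical time, the scaling solution has

$$
K^5=\frac{5\pi^2A_3E^2}{128J^2}\,t\quad(\nu=3),\qquad K^6=\frac{\pi A_5E}{96J}\,t\quad(\nu=5),\qquad \ell_V=\frac{(2-q)\,n_bJ}{\pi E}\,K .\tag{12}
$$

In the infrared, the structure factor is a Lorentzian proportional to $\ell_V/(1+k^2\ell_V^2)$. In the ultraviolet it is proportional to $Tk^{-2}g(k/K)$. These two forms give Eq. (1). The two-scale evolution found in Ref. [2] is thus a single process, in which the front lengthens the correlations by cooling its wake.

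The constant-density exponents lie within 1.3 standard deviations of the scaling collapse of Ref. [2]:

| | $\alpha$ | $\beta$ | $\alpha'$ | $\beta'$ |
|---|---|---|---|---|
| Ref. [2] | 0.27(6) | 0.25(4) | −0.53(8) | −0.17(4) |
| Eq. (1) | 1/5 | 1/5 | −3/5 | −1/5 |

The sharper fits, $\beta=0.252(3)$ [3] and $\beta'=-0.168(4)$ [2], are not reproduced. In the present theory they are effective exponents. At $q=0.9$ and $t=400\pi$, the end of the main fitting window of Ref. [2], Eq. (12) gives only $K\approx2$, so corrections of relative order $1/K$ are still large. The first correction to Eq. (7) has the form $T/k$, which by itself would give $\beta'=-1/6$.

*Rogue waves and real-time instantons.* Rogue waves are large values of the velocity $v_{\rm L}=\partial_x\varphi_{\rm L}$, and instantons are zeros of $F_\perp(x,t)$. Let $p_0(t)$ be the probability density of $F_\perp$ at zero, and let $\langle\cdot\rangle_0$ denote the average conditioned on $F_\perp=0$. For a smooth, non-degenerate random field (App. C1),

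$$
\Gamma=p_0\big\langle|{\rm Im}\,(\partial_xF_\perp^*\,\partial_tF_\perp)|\big\rangle_0,\qquad R\equiv\lim_{v\to\infty}v^2\,{\rm Prob}(|v_{\rm L}|>v)=\frac\pi2\,p_0\big\langle|\partial_xF_\perp|^2\big\rangle_0 .\tag{13}
$$

Relations of this kind are familiar for Gaussian waves [11,12]. They need neither (A1) nor (A2). They show that both kinds of event are controlled by the same factor $p_0$, which is consistent with the equal exponents reported in Ref. [3].

We now apply (A1) to rare configurations as well, which presumes that the solitons made by the quench have decayed. The conditional averages in Eq. (13) are powers of $K\propto1/T$. As for thermally activated phase slips [13], Laplace's method gives $\ln p_0\simeq-B/T$, where $B$ is the least energy of a configuration with $F_\perp(0)=0$. This barrier is positive for all $0<q<2$ and $c>1$, since such a configuration must leave a neighborhood of the ground states. With Eq. (5), this yields Eq. (2) with $\kappa=B/(2-q)$.

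**Theorem 3.** *At constant density and for $0.9\le q<2$,*

$$
B=\sqrt2\,(\sin\vartheta-\vartheta\cos\vartheta),\qquad\cos\vartheta=q/2 .\tag{14}
$$

The minimizer is the constant-density form of the type-I domain wall of Yu and Blakie [14]. The theorem shows that no other configuration with a zero of $F_\perp$ costs less. At $q=0.9$ it gives $B=0.560$ and $\kappa=0.509$.

Both $\Gamma$ and $R$ thus decay as stretched exponentials, $\exp(-{\rm const}\times t^{\beta})$. The local exponent $\delta=-d\ln\Gamma/d\ln t\simeq\beta\kappa\,\ell_V(t)$ grows without bound, so no fixed ratio $\delta/\beta$ persists. Note that $R$ measures the far tail. A threshold set at a fixed multiple of the typical velocity, as in Ref. [3], eventually samples the Gaussian bulk instead.

*Conclusions.* We have traced the late coarsening of the quenched spin-1 gas to the stochastic acceleration of fast spin waves. Within kinetic theory, this fixes all four scaling exponents, the prefactors, and the decay of rogue waves and instantons. The results apply while the front is below any grid cutoff and the field is classical, $K^3\ll E\,n\xi_{\rm s}$. We have not proved (A1) and (A2), nor that every solution of Eq. (9) converges to the profile (11). Longer simulations can test the theory directly: the exponent of $\ell_V$ should drift from $1/4$ to $1/5$ at large $c$, and $\ln\Gamma$ should become linear in $\ell_V$.

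---

## APPENDIX

## A. Kinetic theory of the spin-1 Bose gas

### 1. Spin waves of the easy-plane phase

In the frame rotating with the local Larmor phase, write

$$
\zeta=\sqrt{1-|\eta|^2}\,\zeta_{\rm g}+\eta_1e_1+\eta_2e_2,\qquad e_1=(i\sqrt{1-s^2},0,-s),\quad e_2=(0,i,0).
$$

With $S=\sqrt{1-q^2/4}$, one has to second order

$$
\zeta^T\zeta=\tfrac q2(1-|\eta|^2-\eta_1^2)-2S\eta_1-\eta_2^2,\qquad|\zeta_z|^2=(1-s^2)(1-|\eta|^2)-S\,{\rm Re}\,\eta_1+s^2|\eta_1|^2 .
$$

Inserting these into Eq. (4), with $\eta_j=X_j+iY_j$, gives

$$
W=\sum_{j=1,2}\big(a_jX_j^2+b_jY_j^2\big),\qquad a_1=2-\frac{q^2}2,\quad b_1=2,\quad a_2=0,\quad b_2=q .\tag{A1}
$$

The field $X_2$ enters only through its derivative, $X_2'=s\,\partial_x\varphi_{\rm L}$. At constant density, the frequencies are $\omega_j^2=(p^2+a_j)(p^2+b_j)$. In the Gibbs state the four real fields are independent Gaussians with spectra $T/[2(p^2+\lambda)]$, where $\lambda$ is the respective coefficient in Eq. (A1). The gapless sector, $j=2$, is the same at finite $c$.

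### 2. Energy diffusion of fast waves

The coupling to the slow modes is bilinear in the fast field. The golden rule for fast eigenmodes $i,j$ in a classical Gibbs bath therefore reads

$$
\dot N_i=\sum_jw_{ij}\Big[N_j-N_i+N_iN_j\frac{\varepsilon_j-\varepsilon_i}{T}\Big],\qquad w_{ij}=w_{ji}.
$$

The energy jumps are of order one and so are small compared with $\varepsilon$. Expanding in them, with a density of states proportional to $1/k$, gives Eq. (6). Here $2D=\sum_jw_{ij}(\varepsilon_j-\varepsilon_i)^2$ is the growth rate of the energy variance of a wave packet.

Let the $n_b\times n_b$ matrix $\Pi(x,t)$ be the power delivered to the packet. The packet moves at speed $2k$ and crosses a healing length before the slow fields change. If its internal state is unpolarized, then

$$
2D=\frac1{2k\,n_b}\int dx\,\big\langle{\rm Tr}\,\Pi(x)\Pi(0)\big\rangle ,\tag{A2}
$$

where the average is an equal-time Gibbs average.

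The packet is indeed depolarized. Along its path the Larmor phase diffuses, with variance $kT/s^2$ per unit time. In the rotating frame, its internal density matrix thus obeys

$$
\dot\varrho=-i[U_{\rm g},\varrho]-\frac{kT}{2s^2}\big[f_z,[f_z,\varrho]\big],
$$

where $U_{\rm g}$ is the internal Hamiltonian in the ground state. A stationary $\varrho$ must commute with both $f_z$ and $U_{\rm g}$. We check below that only multiples of the identity do so. Since $kT$ is of order one at the front, $\varrho$ relaxes in a time of order one. Correlations between $\Pi$ and $\varrho$ then change $D$ by a relative amount of order $D$, which tends to zero.

### 3. Constant density: the Berry force

For $c\to\infty$ the field is a unit spinor $\zeta$. For $a=x,t$ define

$$
P=1-\zeta\zeta^\dagger,\qquad u_a=P\partial_a\zeta,\qquad w=P\,\frac{\partial W}{\partial\zeta^*},\qquad\nabla_a\chi=P\partial_a\chi-(\zeta^\dagger\partial_a\zeta)\chi\quad(\chi\perp\zeta).
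$$

The mass current vanishes, and the field equation is

$$
iu_t=-\nabla_xu_x+w .\tag{A3}
$$

A fast perturbation $\chi\perp\zeta$ obeys $i\nabla_t\chi=(-\nabla_x^2+U)\chi$, where $U$ is a local Hermitian matrix. We have dropped terms in $\chi^*$, which are off resonance by $2k^2$.

By Eq. (A1), $U_{\rm g}={\rm diag}(a_1+b_1,\,a_2+b_2)/2$. Its level splitting, $(2-q)(4+q)/4$, is nonzero, and the projected $f_z$ connects $e_1$ with $e_2$. The packet is therefore depolarized.

The connection $\nabla$ is a non-Abelian Berry connection [15]. Its curvature follows directly from the definition:

$$
[\nabla_t,\nabla_x]=\Omega+{\rm Tr}\,\Omega,\qquad\Omega=u_tu_x^\dagger-u_xu_t^\dagger .
$$

We eliminate $u_t$ by means of Eq. (A3) and obtain

$$
[\nabla_t,\nabla_x]=i(\nabla_xQ-G),\qquad G=u_xw^\dagger+wu_x^\dagger,\qquad Q=u_xu_x^\dagger+|u_x|^2-W ,
$$

where we used ${\rm Tr}\,G=\partial_xW$. The power is the commutator $[\nabla_t,-\nabla_x^2+U]$. For a packet with $\nabla_x\simeq ik$ it equals

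$$
2k(\nabla_xQ-G)+\nabla_tU .
$$

Up to terms without a factor $k$, the expression $2k\nabla_xQ$ is the total time derivative of $Q$ along the path. It is removed by redefining $\varepsilon\to\varepsilon-Q$. Hence $\Pi=-2kG$ at leading order, modulo gradients. With a single branch, $G$ would equal its trace and would be a gradient too.

At lowest order in $T$, we have $u_{x,j}=X_j'+iY_j'$ and $w_j=a_jX_j+ib_jY_j$. The diagonal elements $G_{jj}=\partial_x(a_jX_j^2+b_jY_j^2)$ are gradients. After integration by parts, the off-diagonal element is

$$
G_{12}=a_1X_1X_2'+(b_1-b_2)Y_1Y_2'+i\big[b_1Y_1X_2'+(b_2-a_1)X_1Y_2'\big].
$$

The four products are uncorrelated. A product of fields with coefficients $\lambda$ and $\lambda'$ carries the prefactor $\pm(\lambda-\lambda')$, and its integrated correlation function is

$$
\int\frac{dp}{2\pi}\,\frac{T^2p^2}{4(p^2+\lambda)(p^2+\lambda')}=\frac{T^2}{8(\sqrt\lambda+\sqrt{\lambda'})} .
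$$

This integral is dominated by $p\sim1$, well inside the range of assumption (A1). Adding $G_{12}$ and $G_{21}$ gives $\int dx\,\langle{\rm Tr}\,G(x)G(0)\rangle=A_3T^2/4$. Equation (A2) with $n_b=2$ now yields Eq. (7).

### 4. Finite compressibility: a sum rule

Expand Eq. (3) to second order in a fast field, and keep the terms that conserve its norm. With $\rho=\Psi\Psi^\dagger$ formed from the slow field, the fast field moves in the potential

$$
U=qf_z^2+(c-1)(n+\rho)+2\rho^T ,
$$

so that $\Pi=\partial_tU$. In the ground state, $U_{xz}=i(c-3)s\sqrt{1-s^2}$. For $c\neq3$ this connects $m_{\rm F}=0$ with both $m_{\rm F}=\pm1$, and the packet is depolarized.

The term $\partial_tn$ is a gradient and drops out of Eq. (A2). Splitting $\rho$ into its symmetric and antisymmetric parts leaves

$$
\Pi=(c+1)\dot\rho_{\rm S}+(c-3)\dot\rho_{\rm A}.
$$

The two parts are orthogonal under the trace.

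For a Hermitian matrix $\tau$, the quantity $Q_\tau=\int\Psi^\dagger\tau\Psi\,dx$ generates $\Psi\to\exp(-i\gamma\tau)\Psi$. Thus $|\dot Q_\tau|=|\partial_\gamma H|$. Integration by parts in the Gibbs measure gives the exact identity

$$
\langle\dot Q_\tau^2\rangle=T\langle\partial_\gamma^2H\rangle .
$$

The gradient and density terms of $H$ are invariant under this transformation. As $T\to0$, the right-hand side per unit length is therefore $2T$ times the quadratic form (A1), evaluated at $\eta=-iP\tau\zeta_{\rm g}$.

We sum over a basis with ${\rm Tr}\,\tau\tau'=\delta_{\tau\tau'}$. Each of the four real tangent directions then has weight $1/2$, so the full sum is

$$
T(a_1+b_1+a_2+b_2)=T(4+q-q^2/2).
$$

The antisymmetric matrices are $\tau=f_i/\sqrt2$. Of these, $f_y$ gives $Y_1^2=q^2/8$, $f_x$ gives $Y_2^2=(2+q)/8$, and $f_z$ moves only $X_2$. They contribute $Tq(2+3q)/4$. The symmetric matrices contribute the remainder, $T(2-q)(8+5q)/4$.

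Hence $\int dx\,\langle{\rm Tr}\,\Pi(x)\Pi(0)\rangle=A_5T/4$. Equation (A2) with $n_b=3$ yields Eq. (8).

### 5. Neglected processes

The following estimates are power counting. At the front, $k\sim K\sim1/T$ and $N\sim K^{-3}$. Diffusion changes $N$ at the rate $D/K^4\sim1/t$, which is $K^{-5}$ for $\nu=3$ and $K^{-6}$ for $\nu=5$.

*Two-body collisions of fast waves.* In one dimension these exchange momenta, up to energy shifts of order one. A mere exchange of branch labels shifts no energy, because both waves see the same level splitting. The other collisions occur at the rate $N^2$ and add only $K^{-6}$ to $D$.

*Large momentum transfers.* These require at least a $1\leftrightarrow3$ process, with rate $|\mathcal A|^2N^2$ for an amplitude $\mathcal A$. At finite $c$, $\mathcal A\sim K^{-2}$ arises at second order, and the rate is $K^{-10}$. At constant density, the model with $W=0$ is integrable [16]. Hence $\mathcal A$ is of the order of $W$, and the rate is $K^{-6}$. Both rates are smaller than the respective diffusion rate.

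*Subleading terms in the power.* For $\nu=3$, the terms without a factor $k$ add $O(T/k)$ and $O(T^2)$ to $D$. For $\nu=5$, the terms quadratic in the fluctuations add $O(T^2/k)$. All are of relative order $1/K$.

*Relaxation of the slow modes.* Modes with $p\sim1$ relax through three-wave and four-wave resonances, at rates $T$ and $T^2$. Long Larmor waves relax through four-wave processes at the rate $T^2p^2$, which is $T^4$ at $p\sim1/\ell_V$. At finite $c$, their coupling to phonons raises this to $Tp^2$. All these rates exceed $1/t$, as assumption (A1) requires.

One case is marginal. For $\nu=3$, the front couples to Larmor waves with $p\sim1/\ell_V$ at the rate $Tp^3$, which is also $T^4$. This may multiply $\ell_VT$, and with it $1/\kappa$, by a constant of order one. It leaves the exponents, $K(t)$, $T(t)$ and $B/T$ unchanged.

## B. Scaling solutions of the transport equation

### 1. Proof of Theorem 1

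*Upper bound.* Fix $\sigma_1>0$ and $0<T_*<\min_{[0,\sigma_1]}T$. Define

$$
\underline N=T_*k^{-2}(1-y)_+,\qquad y=k^\nu/L,\qquad L=L_0+3\nu T_*\sigma .
$$

Choose $L_0>0$ so small that $N>\underline N$ at $\sigma=0$. For $0<y<1$, differentiation gives

$$
\partial_k\big[k^{2-\nu}(T_*\partial_k\underline N+2k\underline N^2)\big]-\partial_\sigma\underline N=\frac{(\nu+2)T_*^2}{k^2L}\,(1-y)>0 .\tag{B1}
$$

Moreover,

$$
k^{2-\nu}\partial_k\underline N=-T_*\big[2k^{-\nu-1}+(\nu-2)/(kL)\big]
$$

increases with $k$. The left-hand side of Eq. (B1) therefore stays positive when the explicit $T_*$ is replaced by $T(\sigma)>T_*$.

Suppose that $k^2N$ touches $k^2\underline N$ for a first time in $(0,\sigma_1]$. The contact cannot be at $k=0$, where $\theta=T>T_*$. It cannot be at $y\ge1$, where $N>0=\underline N$. At any other contact point the functions and their first $k$-derivatives agree, while $\partial_k^2N\ge\partial_k^2\underline N$ and $\partial_\sigma N\le\partial_\sigma\underline N$. This contradicts Eqs. (9) and (B1). Hence $N>\underline N$, and integration at $\sigma_1$ gives

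$$
e\ge\frac{\nu}{\nu+1}\,T_*\,(3\nu T_*\sigma_1)^{1/\nu}.
$$

This is the first bound in Eq. (10), with $C_+^{\nu+1}=(1+1/\nu)^\nu/3\nu$.

*Lower bound.* Let $M=\int_0^\infty k^\nu\theta\,dk$. We multiply Eq. (9) by $k^{\nu+2}$ and integrate by parts twice. The boundary terms vanish by regularity, so

$$
\frac{dM}{d\sigma}=(\nu+2)\Big(3eT-2\int\theta^2dk\Big).\tag{B2}
$$

Next let $h=(1-k^\nu/k_0^\nu)_+$, with $k_0^\nu=(2\nu+1)M/e$. Then

$$
\int\theta h\,dk\ge e-\frac{M}{k_0^\nu}=\frac{2\nu e}{2\nu+1},\qquad\int h^2dk=\frac{2\nu^2k_0}{(\nu+1)(2\nu+1)} .
$$

The Cauchy–Schwarz inequality gives

$$
\int\theta^2dk\ge c_\nu\,e^2\Big(\frac eM\Big)^{1/\nu},\qquad c_\nu=\frac{2(\nu+1)}{(2\nu+1)^{1+1/\nu}} .\tag{B3}
$$

Set $Z(\sigma)=M(0)/e+3(\nu+2)\int_0^\sigma T\,d\sigma'$. Integrating Eq. (B2) shows that $M\le eZ(\sigma)$ on $[0,\sigma]$, and that

$$
2(\nu+2)\int_0^\sigma d\sigma'\!\int\theta^2dk\le eZ(\sigma).
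$$

With Eq. (B3), it follows that $Z^{1+1/\nu}\ge2(\nu+2)c_\nu\,e\sigma$. This is the second bound in Eq. (10). Time-averaged bounds of this kind go back to Kohn and Otto [17].

*Consequences.* If $T$ lies between two multiples of $\sigma^{-\gamma}$, the first bound gives $\gamma\ge1/(\nu+1)$ and the second gives $\gamma\le1/(\nu+1)$.

If $T$ is non-increasing, the first bound applies to $T(\sigma)$ itself. For $\Lambda>1$ and a constant $C$ independent of $\Lambda$, we then have

$$
C_-(e\Lambda\sigma)^{\frac\nu{\nu+1}}-C_0\le\int_0^{\Lambda\sigma}T\,d\sigma'\le C\sigma^{\frac\nu{\nu+1}}+\Lambda\sigma\,T(\sigma).
$$

A large fixed $\Lambda$ gives the matching lower bound on $T(\sigma)$.

Finally, $t\propto\sigma$ for $\nu=5$. For $\nu=3$, $t\propto\int d\sigma/T$ grows as $\sigma^{5/4}$. ∎

### 2. Proof of Theorem 2

Inserting $\theta=Tg(k/K)$ into Eq. (9), with $TK$ constant and $K^{\nu-1}dK/d\sigma=T$, gives Eq. (11). With $\Phi=zg'+2g(g-1)$, this equation is equivalent to

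$$
\mathcal E[g]\equiv z\Phi'-(\nu+1)\Phi+z^\nu(zg)'=0 .
$$

We use the method of lower and upper solutions [18] in the following form. Consider a smooth second-order equation, linear in $g'$, on a compact interval. Suppose that it has a lower solution with only convex corners, lying below an upper solution with only concave corners. Then it has a solution between the two.

The function $g_-=(1-z^\nu/3)_+$ is a lower solution, because $\mathcal E[g_-]=(\nu+5)z^\nu g_-/3\ge0$.

For an upper solution, take first $g_2=C\exp(-z^\nu/2\nu)$. The terms of $\mathcal E[g_2]$ that are quadratic in $g_2$ are negative. The linear terms equal $-\frac14z^{2\nu}g_2\,[1+O(z^{-\nu})]$. So there is a $z_0\ge3^{1/\nu}$, independent of $C>0$, with $\mathcal E[g_2]\le0$ for $z\ge z_0$.

Next take $g_1=1+az$ with $a=z_0^{\nu-1}$. For $z\le z_0$ we have $z^\nu\le az$, and therefore

$$
\mathcal E[g_1]=-3\nu az-2(\nu-1)a^2z^2+z^\nu(1+2az)\le0 .
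$$

Choose $C$ so that $g_1(z_0)=g_2(z_0)$. Then $g_+=\min(g_1,g_2)$ is an upper solution, and $g_+\ge g_-$.

We solve on the intervals $[1/j,j]$. The solutions and their derivatives are bounded on compact subsets, so a subsequence converges to a solution on $(0,\infty)$ with $g_-\le g\le g_+$. In particular, $g=1+O(z)$. Also $g>0$, since a zero would be a double zero and would force $g\equiv0$.

For regularity, write Eq. (11) as

$$
\big(z^{-\nu-1}\Phi+g/z\big)'=-2g/z^2 .
$$

Near zero this gives $\Phi=O(z^\nu)$, and hence $zg'=O(z)$. At infinity the bracket tends to a constant. The constant vanishes because $g$ is bounded, so $g'$ decays faster than any power.

The bound $g\ge g_-$ gives $J\ge3^{1/\nu}\nu/(\nu+1)$. For the upper bound on $J$, let $r=J^{-1}\int z^\nu g\,dz$. Equations (B2) and (B3) become

$$
3(\nu+2)\ge\nu r+2(\nu+2)\,c_\nu\,J\,r^{-1/\nu}.
$$

Maximizing the allowed $J$ over $r$ gives

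$$
J\le\frac{3\nu}{2(\nu+1)c_\nu}\Big[\frac{3(\nu+2)}{\nu(\nu+1)}\Big]^{1/\nu}.
$$

For $\nu=3$ and $\nu=5$, these are the stated numbers. ∎

## C. Statistics of rogue waves and instantons

### 1. Zeros and large phase gradients

The first relation in Eq. (13) is the Kac–Rice formula [19] for the map $(x,t)\mapsto F_\perp$. The Jacobian of this map is ${\rm Im}(\partial_xF_\perp^*\,\partial_tF_\perp)$.

For the second relation, let $p(F,a)$ be the joint density of $F=F_\perp$ and $a=\partial_xF_\perp$. We take it to be continuous, with $|a|^2\sup_Fp(F,a)$ integrable. The velocity is $v_{\rm L}={\rm Im}(a/F)$. At fixed $a$, the set $\{F:|{\rm Im}(a/F)|>v\}$ consists of two discs of diameter $|a|/v$ that touch at the origin. Their total area is $\pi|a|^2/2v^2$. Dominated convergence gives

$$
R=\frac\pi2\int d^2a\,|a|^2\,p(0,a),
$$

which is the second relation.

### 2. Proof of Theorem 3

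The energy is $\int(|u_x|^2+W)\,dx$. Let $B_0$ denote the right-hand side of Eq. (14), and set $\psi_0=\vartheta/2$, so that $\sin\psi_0=s$.

*Upper bound.* For $\zeta=(i\sin\psi,0,\cos\psi)$ one has $|u_x|=|\psi'|$ and $W=2(s^2-\sin^2\psi)^2$. The solution of $\psi'=\sqrt W$ runs from $-\psi_0$ to $\psi_0$ and passes through $F_\perp=0$. Its energy is

$$
4\sqrt2\int_0^{\psi_0}(s^2-\sin^2\psi)\,d\psi=B_0 .
$$

*Lower bound.* The energy is at least $2\int\sqrt W\,|u_x|\,dx$. Each half-line joins the zero of $F_\perp$ to the ground states. It thus suffices to show that every such path has a cost $\int\sqrt W\,|u_x|\,dx\ge B_0/4$.

Choose the overall phase so that $\zeta=(\mathbf r+i\mathbf y,\,h)$, with real two-vectors $\mathbf r,\mathbf y$ and $h\ge0$. Write $y=|\mathbf y|$ and $\hat{\mathbf y}=\mathbf y/y$. Then $|F_\perp|=2hy$ and

$$
W=2(y^2-s^2)^2+q\,\mathbf r^2+2(\mathbf r\cdot\mathbf y)^2 .\tag{C1}
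$$

Under a variation $\delta\zeta\perp\zeta$, followed by restoring the phase convention, $y$ changes by ${\rm Re}(\xi^\dagger\delta\zeta)$, where $\xi=i(\hat{\mathbf y},\,-\mathbf r\cdot\hat{\mathbf y}/h)$. Since $\zeta^\dagger\xi=y$, projecting $\xi$ orthogonally to $\zeta$ gives

$$
|y'|^2\le\big(1-y^2+\mathbf r^2/h^2\big)\,|u_x|^2 .\tag{C2}
$$

Set $h_*^2=2s^4/q$. There are two cases.

(i) The path stays in $h\ge h_*$. Then $F_\perp=0$ means $y=0$, so $y$ covers the interval $[0,s)$. On this interval $(s^2-y^2)^2\le s^4(1-y^2)$, and Eq. (C1) implies

$$
\frac{2(s^2-y^2)^2}{1-y^2}\Big(1-y^2+\frac{\mathbf r^2}{h^2}\Big)\le2(s^2-y^2)^2+q\,\mathbf r^2\le W .
$$

By Eq. (C2), the cost is at least

$$
\sqrt2\int_0^s\frac{s^2-y^2}{\sqrt{1-y^2}}\,dy=\frac{B_0}{4}.
$$

(ii) The path reaches $h<h_*$. The angle $\psi=\arccos h$ is the distance from the polar state, so $|\psi'|\le|u_x|$. It covers the interval from $\psi_0$ to $\psi_*=\arccos h_*$. We minimize Eq. (C1) at fixed $\mathbf r^2+y^2=\sin^2\psi$. This gives $W\ge2(\sin^2\psi-s^2)^2$ for $\psi\le\pi/4$, and $W\ge q^2/8$ for $\psi\ge\pi/4$. The cost is therefore at least

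$$
\sqrt2\int_{\psi_0}^{\pi/4}(\sin^2\psi-s^2)\,d\psi+\frac q{\sqrt8}\Big(\psi_*-\frac\pi4\Big).
$$

At $q=0.9$, $\psi_0=0.552$ and $\psi_*=1.148$. The two terms then exceed $0.036$ and $0.115$, whereas $B_0/4<0.141$. As $q$ increases, both terms increase and $B_0$ decreases. The cost thus exceeds $B_0/4$ for all $0.9\le q<2$. ∎
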